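\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\thesubsection}{\thesection(\roman{subsection})}

\newcommand{\CC}{\mathbb C}
\newcommand{\BA}{\mathbb A}
\newcommand{\BP}{\mathbb P}
\newcommand{\Weyl}{\mathbb W}
\newcommand{\bN}{\mathbf N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\oW}{\overline{\mathcal W}{}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\oGr}{\overline{\mathrm{Gr}}{}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\su}{\mathsf u}
\newcommand{\iso}{\overset{\sim}{\longrightarrow}}

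\begin{document}

\title[Quiver gauge theories and slices by gluing]{Coulomb branches of quiver
gauge theories and slices in the affine Grassmannian: a proof by gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Braverman, Finkelberg and Nakajima
that the Coulomb branch of an $ADE$ quiver gauge theory is a generalized slice
in the affine Grassmannian. Outside codimension two, the slice is covered by
copies of the Coulomb branch of the theory without matter. The transition maps
are the Euler class shifts of Teleman's gluing construction, and the theorem
follows.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{II} Braverman, Finkelberg and Nakajima defined the Coulomb branch of
a $3d$ $\mathcal N=4$ gauge theory as the spectrum of a convolution algebra.
In \cite{BFN} they computed it for quiver gauge theories of type $ADE$. Our
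aim is to give a simpler proof of their result.

Let us recall the statement. Take any orientation of an $ADE$ Dynkin diagram
with vertex set $I$, and vector spaces $V_i=\CC^{a_i}$, $W_i=\CC^{l_i}$ for
$i\in I$. The group $\GL(V)=\prod\GL(V_i)$ acts on
\[
 \bN=\bigoplus_{i\in I}\bN_i,\qquad
 \bN_i=\Hom\Big(W_i\oplus\bigoplus_{j\to i}V_j,\ V_i\Big).
\]
Let $\cA(\bN)=H_*^{\GL(V)_\cO}(\cR)$ be the convolution algebra of this
representation. Let $G$ be the adjoint group of the diagram, and put
$\lambda=\sum l_i\omega_i$, $\alpha=\sum a_i\alpha_i$, $\mu=\lambda-\alpha$.
The coweight $\mu$ need not be dominant.

\begin{Theorem}[{\cite[Theorems 3.1 and 3.10]{BFN}}]\label{thm:main}
The generalized slice $\oW^{\lambda^*}_{\mu^*}$ is an affine variety, and
$\CC[\oW^{\lambda^*}_{\mu^*}]\cong\cA(\bN)$. In particular, for $W=0$ the
Coulomb branch is the space of based maps $\BP^1\to G/B$ of degree $\alpha$.
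\end{Theorem}

We obtain the same isomorphism as \cite{BFN} (Theorem~\ref{thm:precise}), and
also its deformation by the flavor torus (Theorem~\ref{thm:defo}).

The proof in \cite{BFN} compares the two spaces over a space of colored
configurations on the line. It shows that the slice is Cohen--Macaulay, and
deduces flatness over the configurations from a semismallness theorem. It then
uses factorization of zastava spaces to reduce to local models along three
kinds of hyperplanes. The local model at the origin is the longest step. There
an open part of the slice is identified with an affine blowup of zastava, by
means of the determinant line bundle and a Cartan involution.

None of these steps occurs below. Our model is the surface $xy=w^l$, which is
covered, apart from at most one point, by the two copies $\{x\ne0\}$ and
$\{y\ne0\}$ of $\CC\times\CC^\times$. In general we write a point of the slice
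as a matrix $g(z)$. For a vertex $i$ we try to split off a factor in the $i$th
subgroup $\SL_2(\CC[z])$, either on the left or on the right. Each splitting is
possible where a certain resultant is nonzero. The main point is that the two
resultants have no common component (Proposition~\ref{prop:codim}). Roughly, a
common component would be stable under left and right translation by all the
simple root subgroups $\SL_2$, hence by the whole group, and this is absurd.

Removing the vertices one after another gives charts, indexed by the subsets
$J\subset I$, which cover the slice outside codimension two. Each is a copy of
$\operatorname{Spec}\cA(0)$. We will find that both rings in
Theorem~\ref{thm:main} are equal to
\[
 \bigcap_{J\subset I}\epsilon_J^{-1}\big(\cA(0)\big),
\]
where $\epsilon_J$ is an explicit birational automorphism given by Euler
classes.

For the Coulomb branch, such a description is due to Teleman
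\cite[Theorem~1]{Tel}. It was extended by Gannon and Webster \cite{GW} to a
class of representations without a mass parameter; see also \cite{CCL}. The
algebra $\cA(0)$ was computed in \cite{BFM}. The matrix description of slices
and their multiplication come from \cite[\S2]{BFN}. Open embeddings given by
multiplication appear in \cite[Theorem~1.2]{KPW} and \cite[\S5]{KP}. Our proof
of normality is the Hecke stack argument of Zhou \cite[\S2]{Zhou}, itself a
variant of an argument in \cite{BFN}. We prove all of these in the form we
need. What we have not found in the literature is
Proposition~\ref{prop:codim} and the resulting deduction of the theorem.

Apart from textbook facts, the proof of Theorem~\ref{thm:main} has two inputs.
One is the normality of affine Schubert varieties
\cite[Theorem~8.2.2]{Kum}, \cite{Fal}. The other is the fixed point formalism
for general Coulomb branches \cite{II}, stated in \S\ref{sub:abel}. No result
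of \cite{BFN} is used.

In \S\ref{sec:slices} we construct the charts on the slice. In
\S\ref{sec:quiver} we find the same charts on the Coulomb branch and compare.

\subsection*{Notation}
We write $\cO=\CC[[z]]$. In $G$ we fix a maximal torus and opposite Borel
subgroups $B,B_-$ with unipotent radicals $U,U_-$. The simple coroots and
fundamental coweights are $\alpha_i,\omega_i$, the simple roots and
fundamental weights are $\alpha_i^\vee,\omega_i^\vee$, and
$\lambda^*=-w_0\lambda$. Adjacency of vertices is written $i\sim j$. We number
the vertices $1,\dots,n$ so that every arrow $j\to i$ has $j>i$. The Weyl
group of $\GL(V)$ is $\Weyl=\prod S_{a_i}$.

\section{Charts on slices}\label{sec:slices}

\subsection{Generalized slices}
We fix $\lambda$, let $\alpha$ vary, and write $\cW_\alpha$ for
$\oW^{\lambda^*}_{\mu^*}$. By definition it classifies the following data:
\begin{itemize}
\item[(a)] a $G$-bundle $\cP$ on $\BP^1$ with a trivialization $\sigma$ off
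$0$, which lies in the reduced Schubert variety $\oGr^{\lambda^*}_G$, the
closure of the $G(\cO)$-orbit of $z^{-\lambda}$;
\item[(b)] a $B$-structure $\phi$ on $\cP$ of degree $-\mu$, with value $B$ at
$\infty$.
\end{itemize}
(The value at $\infty$ in \cite{BFN} is $B_-$. A lift of $w_0$ converts one
convention into the other.) For $\lambda=0$ this is the space of based maps of
degree $\alpha$.

To work with polynomial matrices we enlarge the group. Let $G'$ be the simply
connected cover of $G$, with maximal torus $T'$ and center $Z$. Put
$\tilde G=(G'\times T')/Z$, with $Z$ embedded antidiagonally, and let
$\tilde T$ be its maximal torus. The fundamental representation $L_i$ of $G'$
extends to $\tilde G$, the factor $T'$ acting by the scalar $\omega_i^\vee$.
Let $v_i$ be a highest weight vector and $\Lambda_i$ its weight. The
$\Lambda_i$ and the characters of $\tilde G$ span the character lattice of
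$\tilde T$.

Consider the cocharacter $\nu=(-\lambda,\lambda)$ of $\tilde T$. The element
$z^\nu$ acts on the weight space $\Lambda_i-\beta^\vee$ of $L_i$ by
$z^{\langle\lambda,\beta^\vee\rangle}$. So it is a polynomial matrix, and it
fixes $v_i$. The projection $\tilde G\to G$ identifies the Schubert variety of
$z^\nu$ with $\oGr^{\lambda^*}_G$, and we regard $\cP$ as a $\tilde G$-bundle.
Then $\sigma$ embeds the vector bundle associated with $L_i$ into
$L_i\otimes\cO_{\BP^1}$. The degree condition in (b) says that its line
subbundle defined by $\phi$ has degree $-a_i$. Over $\BA^1$ this line bundle
has a unique generator with leading term $z^{a_i}v_i$, say
\[
 Q_i(z)\,v_i+P_i(z)\,f_iv_i+\cdots\ \in L_i[z],
\]
where $f_i$ is the Chevalley generator. As in \cite{BFN}, we use the functions
$w_{i,r},y_{i,r}$ given by
\[
 Q_i(z)=\prod_{r=1}^{a_i}(z-w_{i,r}),\qquad y_{i,r}=P_i(w_{i,r}).
\]
They are defined on the finite cover of $\cW_\alpha$ on which the roots are
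ordered.

\subsection{Matrices}
For a $\CC$-algebra $R$, let $\cX(R)$ be the set of
$g\in z^\nu G'(R[z^{\pm1}])$ whose class in the affine Grassmannian lies in
the Schubert variety of $z^\nu$. It is stable under left and right
multiplication by $G'(R[z])$. Each $g\in\cX(R)$ acts on $L_i$ by a polynomial
matrix, since this closed condition holds on the orbit of $z^\nu$. Let
\[
 M_i(g)=\begin{pmatrix}Q_i&\bar P_i\\ P_i&\bar Q_i\end{pmatrix}
\]
be the block of this matrix on the two weight vectors $v_i,f_iv_i$.

Let $\varphi_i\colon\SL_2\to G'$ be the homomorphism attached to $i$. Under
$\varphi_i$, the span of $v_i,f_iv_i$ is the standard representation, and the
other weight spaces form a complementary submodule. For $j\neq i$, the group
$\varphi_j(\SL_2)$ fixes $v_i$ and the dual covector. This gives the first
three of the following rules.
\begin{itemize}
\item[(M1)] $M_i(\varphi_i(k)\,g\,\varphi_i(k'))=k\,M_i(g)\,k'$.
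\item[(M2)] For $j\ne i$, left multiplication by $\varphi_j(k)$ preserves the
first row of $M_i$, and right multiplication preserves its first column.
\item[(M3)] Left multiplication by $U_-$ and right multiplication by $U$ act
on $M_i$ through lower and upper unitriangular matrices respectively. The
kernels $U_-^i$, $U^i$ of these homomorphisms are the unipotent radicals of
minimal parabolic subgroups, and are normalized by $\varphi_i(\SL_2)$.
\item[(M4)] $\det M_i=z^{l_i}\prod_{j\sim i}Q_j$.
\end{itemize}
The last rule is a case of \cite[Theorem~1.17]{FZ}. To see it, note that
$\chi=2\Lambda_i-\alpha_i^\vee-\sum_{j\sim i}\Lambda_j$ is a character of
$\tilde G$ with $\chi(z^\nu)=z^{l_i}$. The functions $\det M_i$ and
$\chi\prod_{j\sim i}Q_j$ on $\tilde G$ are $U_-\times U$-invariant and agree
on $\tilde T$, so they are equal.

Let $\cX_\alpha(R)\subset\cX(R)$ consist of the $g$ such that every $Q_i$ is
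monic of degree $a_i$.

\begin{Lemma}\label{lem:matrix}
We have $\cW_\alpha(R)=U_-(R[z])\backslash\cX_\alpha(R)/U(R[z])$, compatibly
with $Q_i$ and $P_i \bmod Q_i$. The scheme $\cW_\alpha$ is affine, and $\cW_0$
is a point.
\end{Lemma}

\begin{proof}
Take $(\cP,\sigma,\phi)\in\cW_\alpha(R)$. The $\tilde T$-bundle induced by
$\phi$ has constant degree and is trivialized at $\infty$. So it has a unique
section over $\BA^1_R$ whose leading coefficient at $\infty$ is $1$ in every
character. As $U$-torsors on affine schemes are trivial, this section lifts to
$\phi$, uniquely up to $U(R[z])$. Through $\sigma$ the lift is an element
$g\in\cX(R)$ such that each $gv_i$ has leading term $z^{a_i}v_i$. Conversely,
such a $g$ gives a pair $(\cP,\sigma)$ and the $B$-structure $gB$ over
$\BA^1_R$. The condition on leading terms says that $gB$ extends across
$\infty$ as in (b). Thus $\cW_\alpha(R)$ is the set of such $g$ modulo
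$U(R[z])$.

Now let $g\in\cX_\alpha(R)$ be arbitrary. The principal minors $Q_i$ are
invertible in $R((z^{-1}))$, so over this ring there is a Gauss decomposition
\[
 g=u_-\cdot z^\nu\prod_i\alpha_i(Q_i)\cdot u,\qquad u_-\in U_-,\ u\in U.
\]
Since $gv_i=Q_i\,u_-v_i$, the condition on leading terms means that $u_-$ is
regular at $\infty$ with value $1$. Each coset of $U_-(R[z])$ in
$U_-(R((z^{-1})))$ contains exactly one such element, by induction along a
central series. This proves the first claim.

The same holds for $U$. So each double coset contains a unique $g$ for which
both $u_-$ and $u$ are regular with value $1$ at $\infty$. We call it the
\emph{normal form}; it has $\deg P_i,\deg\bar P_i<a_i$. The triples
$(u_-,(Q_i),u)$ of this kind form an affine scheme, on which $g\in\cX$ is a
closed condition. Indeed, first require that $g$ be polynomial on each $L_i$.
This forces $g\in z^\nu G'(R[z^{\pm1}])$, because $\bigoplus L_i$ is a
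faithful representation of $G'$. Then require that the class of $g$ lie in the
Schubert variety. Hence $\cW_\alpha$ is affine.

If $\alpha=0$, then $u_-v_i=gv_i$ is both polynomial and equal to $v_i$ at
$\infty$. So $u_-$ fixes every $v_i$, and $u_-=1$. Similarly $u=1$, and
$g=z^\nu$.
\end{proof}

Let $\cW_\alpha^\circ\subset\cW_\alpha$ be the open subset where
$(\cP,\sigma)$ lies in the open orbit of the Schubert variety.

\begin{Lemma}\label{lem:normal}
The scheme $\cW_\alpha$ is a normal irreducible variety, and the complement of
$\cW^\circ_\alpha$ has codimension at least $2$.
\end{Lemma}

\begin{proof}
The stack of $B$-bundles of degree $-\mu$ on $\BP^1$, trivialized at $\infty$,
is smooth and irreducible. Let $\mathcal H$ classify such a bundle together
with a modification at $0$, of type at most $\lambda$, of the induced
$G$-bundle. Locally in the smooth topology, $\mathcal H$ is the product of the
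former stack and $\oGr^\lambda_G$. The variety $\oGr^\lambda_G$ is normal and
irreducible. Its boundary has codimension at least $2$, as the dimensions of
its orbits all have the same parity. The same therefore holds for
$\mathcal H$.

Triviality of a $G$-bundle on $\BP^1$ is an open condition, and a
trivialization of a trivial bundle is determined by its value at $\infty$. So
$\cW_\alpha$ is the open substack of $\mathcal H$ where the modified bundle is
trivial. It is nonempty by Proposition~\ref{prop:remove} and induction.
\end{proof}

\subsection{Removing a vertex}
Let $Y_a$ be the variety of matrices
\[
 k=\begin{pmatrix}q&\bar p\\ p&\bar q\end{pmatrix}\in\SL_2(\CC[z]),
 \qquad q\text{ monic of degree }a,\quad \deg p,\ \deg\bar p<a.
\]
Since $p\bar p\equiv-1\bmod q$, either the first column or the first row
identifies $Y_a$ with the open subset of $\BA^{2a}$ where the resultant is
nonzero.

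Fix a vertex $i$ and put $\alpha'=\alpha-a_i\alpha_i$. Let $\rho_+$ and
$\rho_-$ be the norms of $P_i$ and $\bar P_i$ in $R[z]/(Q_i)$, that is, their
resultants with $Q_i$. By (M3) these are regular functions on $\cW_\alpha$.
Put $\Omega_\pm=\{\rho_\pm\ne0\}$.

On $Y_{a_i}\times\cW_{\alpha'}$ we denote the coordinates by
$w_{j,r},y'_{j,r}$. For $j=i$ these are the roots of $q$ and the values of $p$
at the roots. For $j\ne i$ they come from $\cW_{\alpha'}$.

\begin{Proposition}\label{prop:remove}
The formulas $m_+(k,g')=\varphi_i(k)g'$ and $m_-(k,g')=g'\varphi_i(k)$, with
$g'$ in normal form, define isomorphisms
$m_\pm\colon Y_{a_i}\times\cW_{\alpha'}\iso\Omega_\pm$. They preserve all
$w_{j,r}$, and
\begin{align*}
 m_+^*y_{j,r}&=Q_i(w_{j,r})\,y'_{j,r}\quad(j\sim i),&
 m_-^*y_{i,r}&=w_{i,r}^{l_i}\prod_{j\sim i}Q_j(w_{i,r})\,y'_{i,r}.
\end{align*}
In all other cases $m_\pm^*y_{j,r}=y'_{j,r}$.
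\end{Proposition}

\begin{proof}
The pair $(Q_i,\,P_i\bmod Q_i)$ defines a morphism $\Omega_+\to Y_{a_i}$. Take
$k\in Y_{a_i}(R)$ with first column $(q,p)$. Let $\cX(q,p)$ be the set of
$g\in\cX(R)$ with $(Q_i,P_i)=(q,p)$ and with $Q_j$ monic of degree $a_j$ for
$j\ne i$. By Lemma~\ref{lem:matrix} and (M3), the fiber over $k$ is
\[
 U^i_-(R[z])\backslash\cX(q,p)/U(R[z]).
\]
For the same reason, this quotient with $(q,p)$ replaced by $(1,0)$ is
$\cW_{\alpha'}(R)$. By (M1) and (M2), left multiplication by $\varphi_i(k)$ is
a bijection $\cX(1,0)\to\cX(q,p)$ which preserves $Q_j$ for $j\ne i$. It
descends to the quotients because $\varphi_i(k)$ normalizes $U^i_-(R[z])$. So
$m_+$ is an isomorphism. For $m_-$, use rows instead of columns.

By induction, the roots $w_{j,r}$ are generically distinct and nonzero. It
suffices to check the formulas at such points. By (M4), the normal form $g'$
has $M_i(g')=\operatorname{diag}(1,\,z^{l_i}\prod_{j\sim i}Q_j)$, and (M1)
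gives the formulas for $y_{i,r}$. Let $j\ne i$. By (M2), $m_-$ does not change
$P_j$, and $m_+$ does not change $\bar P_j$. Finally (M4) gives
\[
 y_{j,r}\,\bar P_j(w_{j,r})=-w_{j,r}^{l_j}\prod_{j'\sim j}Q_{j'}(w_{j,r})\neq0 .
\]
On passing from $g'$ to $\varphi_i(k)g'$, the right side is multiplied by
$Q_i(w_{j,r})$ if $j\sim i$, and is unchanged otherwise.
\end{proof}

\subsection{The two resultants}
We come to the main step.

\begin{Proposition}\label{prop:codim}
The complement of $\Omega_+\cup\Omega_-$ in $\cW_\alpha$ has codimension at
least $2$.
\end{Proposition}

We first prove the analogous statement for the translates of a single matrix.
Let $g\in\cX_\alpha(\CC)$ represent a point of $\cW_\alpha^\circ$. Put
$H=G'\times G'$, and write $g^h=h_1gh_2$ for $h=(h_1,h_2)\in H$. Let
$E_+\subset H$ be the closure of the set of $h$ such that $Q_i(g^h)$ and
$P_i(g^h)$ have a common zero on $\BA^1$. Define $E_-$ in the same way with
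$\bar P_i$ in place of $P_i$.

\begin{Lemma}\label{lem:translates}
The intersection $E_+\cap E_-$ has codimension at least $2$ in $H$.
\end{Lemma}

\begin{proof}
We first show $E_+\ne H$. For $x\in\BA^1$, let $H_x$ be the set of $h$ for
which $x$ is a common zero. Suppose $x\neq0$. Then $h\mapsto[g^h(x)v_i]$ is a
fibration of $H$ over the flag variety $G'[v_i]\subset\BP(L_i)$. On this
variety the $v_i$-coordinate cuts out the Schubert divisor. That divisor is
irreducible and contains $[f_iv_i]$, where the $f_iv_i$-coordinate is nonzero.
Hence $H_x$ has codimension at least $2$. For $x=0$, the operator $g(0)$ on
$L_i$ is nonzero, because $g\in\tilde G(\cO)z^\nu\tilde G(\cO)$. As $L_i$ is
irreducible, $H_0\ne H$. So $\bigcup_xH_x$ has dimension less than $\dim H$,
and $E_+\ne H$. Likewise $E_-\ne H$.

A hypersurface in $E_+\cap E_-$ is therefore an irreducible component of both
$E_+$ and $E_-$. It is then stable under every connected group that preserves
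one of them. Let $H$ act on itself by multiplying $h_1$ on the left and $h_2$
on the right. By (M1) and (M2), for all $j\ne i$,
\begin{align*}
 E_+&\text{ is stable under }\varphi_i(\SL_2)\times\varphi_j(\SL_2),\\
 E_-&\text{ is stable under }\varphi_j(\SL_2)\times\varphi_i(\SL_2).
\end{align*}
(In rank one, read $\varphi_j(\SL_2)$ as the trivial group.) These subgroups
generate $H$, which acts transitively. So there is no such hypersurface.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:codim}]
Suppose that $\rho_+$ and $\rho_-$ vanish on a prime divisor
$D\subset\cW_\alpha$. By Lemma~\ref{lem:normal}, $D$ contains a smooth point
$[g]$ of $\cW^\circ_\alpha$. Let $f$ be a local equation of $D$ at $[g]$.

The translates $g^h$ need not lie in $\cX_\alpha$, since the degrees of their
minors may jump. For $h$ infinitesimally close to $1$ this can be corrected.
Let $R$ be the completed local ring of $H$ at $1$, with maximal ideal
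$\mathfrak m$, and let $h\in H(R)$ be the tautological point. Modulo
$\mathfrak m$, the polynomial $Q_j(g^h)\in R[z]$ is monic of degree $a_j$. By
Hensel's lemma,
\[
 Q_j(g^h)=q_jc_j,\qquad q_j\text{ monic of degree }a_j,\quad
 c_j\equiv1\bmod\mathfrak m .
\]
The polynomial $c_j$ is a unit in $(R/\mathfrak m^d)[z]$ for every $d$. Hence
\[
 \prod_j\alpha_j(c_j)^{-1}\cdot g^h\in\cX_\alpha(R/\mathfrak m^d).
\]
By Lemma~\ref{lem:matrix}, these points define a local homomorphism
$\psi\colon\cO_{\cW_\alpha,[g]}\to R$. The torus factor multiplies $P_i$ and
$\bar P_i$ by monomials in the $c_j^{\pm1}$, and each $c_j$ is a unit in
$R[z]/(q_i)$. So, up to units, $\psi(\rho_+)$ and $\psi(\rho_-)$ are the norms
of $P_i(g^h)$ and $\bar P_i(g^h)$ in $R[z]/(q_i)$.

Since $\psi(f)\in\mathfrak m$, Krull's theorem gives a prime
$\mathfrak p\ni\psi(f)$ of height at most $1$. It contains both norms, because
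$f$ divides $\rho_\pm$. Over an algebraic closure of the residue field of
$\mathfrak p$, the factor $q_i$ of $Q_i(g^h)$ thus shares a root with
$P_i(g^h)$, and also a root with $\bar P_i(g^h)$. So the image of
$\mathfrak p$ in $H$ lies in $E_+\cap E_-$. This image is a point of
codimension at most $1$, as $\operatorname{Spec}R\to H$ is flat. This
contradicts Lemma~\ref{lem:translates}.
\end{proof}

\subsection{The charts}
Put $Y=\prod_iY_{a_i}$, and let $(q_i,p_i)$ be the first column of its $i$th
factor. Let $J\subset I$. Remove the vertices $1,2,\dots,n$ in this order,
using $m_-$ for the vertices in $J$ and $m_+$ for the others. Since $\cW_0$ is
a point, Proposition~\ref{prop:remove} yields an open embedding
$m_J\colon Y\hookrightarrow\cW_\alpha$ with $m_J^*Q_i=q_i$.

When the vertex $j$ is removed, its neighbors already gone are the $i$ with
$j\to i$, and those still present are the $i$ with $i\to j$. Therefore
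\begin{equation}\label{eq:chart}
 m_J^*y_{j,r}=p_j(w_{j,r})\prod_{\substack{j\to i\\ i\notin J}}q_i(w_{j,r})\cdot
 \begin{cases}
 w_{j,r}^{l_j}\prod_{i\to j}q_i(w_{j,r}),&j\in J,\\
 1,&j\notin J.
 \end{cases}
\end{equation}
In particular, the function field of $\cW_\alpha$ is $\CC(w,y)^\Weyl$.

\begin{Corollary}\label{cor:charts}
A rational function $f$ on $\cW_\alpha$ is regular if and only if
$m_J^*f\in\CC[Y]$ for all $J\subset I$.
\end{Corollary}

\begin{proof}
Apply Proposition~\ref{prop:codim} at each of the $n$ steps. It follows that
the images of the $m_J$ cover $\cW_\alpha$ outside codimension $2$. The
variety $\cW_\alpha$ is normal.
\end{proof}

\section{Quiver gauge theories}\label{sec:quiver}

\subsection{Fixed points}\label{sub:abel}
Let $\Gr$ be the affine Grassmannian of $\GL(V)$. The variety of triples
$\cR\to\Gr$ has fiber $\bN_\cO\cap g\bN_\cO$ over $[g]$. The torus-equivariant
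cohomology of a point is $\CC[w]=\CC[w_{i,r}]$. Put
$K=\CC(w)[\su_{i,r}^{\pm1}]$. We write its elements as
$x=\sum x_\eta\su^\eta$, the sum being over coweights $\eta$ of $\GL(V)$. Let
$w_{i,r}^*$ be the coweight with $\su^{w^*_{i,r}}=\su_{i,r}$. Put
\[
 e_\eta(\bN)=\prod_\chi\chi^{\max(0,-\langle\eta,\chi\rangle)},
\]
where $\chi$ runs over the weights of $\bN$ with multiplicity. Let $d_\eta$ be
the Euler class of the tangent space to the orbit $\Gr^\eta$ at $z^\eta$, and
let $\Weyl_\eta$ be the stabilizer of $\eta$.

We use the following facts from \cite[\S\S2, 5, 6(i)]{II}. They hold for every
reductive group and every representation, including the zero representation.
\begin{itemize}
\item[(A)] The algebra $\cA(\bN)$ embeds in the localized torus-equivariant
homology of $\cR$. The latter has a $\CC(w)$-basis formed by the fundamental
classes $r^\eta$ of the fibers over the points $z^\eta$. The linear map
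$r^\eta\mapsto e_\eta(\bN)\su^\eta$ restricts to an embedding of algebras
$\cA(\bN)\hookrightarrow K^\Weyl$. We identify $\cA(\bN)$ with its image.
\item[(B)] The orbit closures in $\Gr$ give a filtration of $\cA(\bN)$ indexed
by dominant coweights. Its graded pieces are
$\CC[w]^{\Weyl_\eta}[\cR_\eta]$, where $\cR_\eta=\cR|_{\Gr^\eta}$. By the
localization formula, a class over $\oGr^\eta$ with symbol $f[\cR_\eta]$
involves only those $\su^{\eta'}$ with $z^{\eta'}\in\oGr^\eta$, and its
coefficient of $\su^\eta$ is $f\,e_\eta(\bN)/d_\eta$.
\end{itemize}
Call $\eta$ a \emph{leading coweight} of $x\in K^\Weyl$ if it is maximal among
the dominant coweights with $x_\eta\ne0$. By (B), a class $x\in\cA(\bN)$ is
supported over the union of the $\oGr^\eta$ for its leading coweights $\eta$.
For each of these, $d_\eta x_\eta\in e_\eta(\bN)\,\CC[w]^{\Weyl_\eta}$.

\subsection{The case $\bN=0$}
Identify $\CC(Y)$ with $\CC(w,\su)^\Weyl$ by
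\[
 q_i(z)=\prod_r(z-w_{i,r}),\qquad p_i(w_{i,r})=\su_{i,r}.
\]

\begin{Proposition}[cf.~\cite{BFM}]\label{prop:pure}
We have $\cA(0)=\CC[Y]$.
\end{Proposition}

\begin{proof}
The ring $\CC[Y]$ is generated by the coefficients of $q_i$ and $p_i$ and the
inverses of the resultants $\prod_r\su_{i,r}$. The coefficients of $q_i$ lie
in $\CC[w]^\Weyl\subset\cA(0)$. The resultants and their inverses are the
classes of one-point orbits in $\Gr$. Lagrange interpolation gives
\[
 p_i(z)=\sum_r\su_{i,r}\prod_{s\neq r}\frac{z-w_{i,s}}{w_{i,r}-w_{i,s}}.
\]
By (B), this is the class $\prod_{s\ne1}(z-w_{i,s})\,[\Gr^{\eta}]$ on the
closed orbit $\Gr^\eta=\BP^{a_i-1}$, where $\eta=w^*_{i,1}$. Hence
$\CC[Y]\subset\cA(0)$.

Conversely, let $x\in\cA(0)$. After multiplying by powers of the resultants,
we may assume that $x$ is a polynomial in the $\su_{i,r}$. It is then
supported on a projective variety of lattices $g(V_i)_\cO\subset(V_i)_\cO$.
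On this variety the quotients $(V_i)_\cO/g(V_i)_\cO$ form vector bundles
$\mathcal E_i$. The fiber of $\mathcal E_i$ at $z^\eta$ has the weight
$w_{i,r}$ with multiplicity $\eta_{i,r}$. Regard the coefficients of the $p_i$
as indeterminates. Pair $x$ with the characteristic class
$\prod_i\prod_\xi p_i(\xi)$, where $\xi$ runs over the Chern roots of
$\mathcal E_i$. The result is a polynomial in these indeterminates over
$\CC[w]^\Weyl$, so it lies in $\CC[Y]$. By localization it equals
\[
 \sum_\eta x_\eta\prod_{i,r}p_i(w_{i,r})^{\eta_{i,r}}=x.\qedhere
\]
\end{proof}

\subsection{General cases}
For $J\subset I$ put $\bN_J=\bigoplus_{i\in J}\bN_i$. Define an automorphism
$\epsilon_J$ of $\CC(w,\su)$ over $\CC(w)$ by
$\epsilon_J(\su^\eta)=\su^\eta\prod_\chi\chi^{\langle\eta,\chi\rangle}$, where
$\chi$ runs over the weights of $\bN_J$. Then
\begin{equation}\label{eq:eps}
 \epsilon_J\big(e_\eta(\bN)\su^\eta\big)
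 =e_{-\eta}(\bN_J)\,e_\eta(\bN_{I\setminus J})\,\su^\eta .
\end{equation}

\begin{Proposition}[cf.~\cite{Tel,GW}]\label{prop:glue}
We have $\cA(\bN)=\bigcap_{J\subset I}\epsilon_J^{-1}(\cA(0))$.
\end{Proposition}

\begin{proof}
The variety $\cR$ is closed in the vector bundle over $\Gr$ with fiber
\[
 (\bN_J)_\cO\oplus g(\bN_{I\setminus J})_\cO .
\]
(As in the definition of the homology of $\cR$, we work over a finite union of
orbit closures and divide all fibers by $z^dg\bN_\cO$ with $d\gg0$.)
Pushforward followed by the Thom isomorphism gives a map
$\cA(\bN)\to\cA(0)$. After localization it sends $r^\eta$ to $\su^\eta$ times
the Euler class of the quotient of the two fibers over $z^\eta$. This is the
right side of \eqref{eq:eps}. So the map is $\epsilon_J$, and
$\epsilon_J(\cA(\bN))\subset\cA(0)$.

Conversely, suppose that $x\ne0$ lies in the intersection. Then $x$ and
$\epsilon_Ix$ lie in $\cA(0)$, and they have the same leading coweights. For
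such a coweight $\eta$, both
\[
 d_\eta x_\eta\qquad\text{and}\qquad
 d_\eta x_\eta\,e_{-\eta}(\bN)/e_\eta(\bN)
\]
are $\Weyl_\eta$-invariant polynomials. No weight of $\bN$ is a negative
multiple of a weight of $\bN$, so $e_\eta(\bN)$ and $e_{-\eta}(\bN)$ are
coprime. Hence $d_\eta x_\eta=f\,e_\eta(\bN)$ with
$f\in\CC[w]^{\Weyl_\eta}$. Subtract from $x$ a class in $\cA(\bN)$ with symbol
$f[\cR_\eta]$. The difference still lies in the intersection, and the finite
set of dominant coweights lying below or at a leading coweight has become
smaller. By induction, $x\in\cA(\bN)$.
\end{proof}

We can now prove Theorem~\ref{thm:main} in its precise form. Let
$\Xi^\circ\colon\CC(w,y)\iso\CC(w,\su)$ be the isomorphism over $\CC(w)$ that
sends $y_{j,r}$ to the class $r^\eta$ for $\eta=w^*_{j,r}$:
\[
 \Xi^\circ(y_{j,r})=\su_{j,r}\prod_{j\to i}\prod_{s=1}^{a_i}(w_{i,s}-w_{j,r}).
\]
This is the birational isomorphism of \cite[\S3(iii)]{BFN}.

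\begin{Theorem}\label{thm:precise}
The map $\Xi^\circ$ restricts to an isomorphism
$\CC[\oW^{\lambda^*}_{\mu^*}]\iso\cA(\bN)$.
\end{Theorem}

\begin{proof}
Take $\eta=w^*_{j,r}$ in \eqref{eq:eps}. Then
\[
 e_\eta(\bN_{I\setminus J})=\prod_{\substack{j\to i\\ i\notin J}}(-1)^{a_i}q_i(w_{j,r}),
\]
and $e_{-\eta}(\bN_J)$ is the last factor in \eqref{eq:chart}. So
$\epsilon_J\Xi^\circ(y_{j,r})=\pm\,m_J^*y_{j,r}$, with a sign depending only
on $j$ and $J$. Thus $\epsilon_J\Xi^\circ$ and $m_J^*$ differ by an
automorphism $p_j\mapsto\pm p_j$ of $Y$.

By Corollary~\ref{cor:charts}, a rational function $f$ on $\cW_\alpha$ is
regular if and only if $\epsilon_J\Xi^\circ(f)\in\CC[Y]$ for all $J$. By
Propositions~\ref{prop:pure} and~\ref{prop:glue}, this holds if and only if
$\Xi^\circ(f)\in\cA(\bN)$.
\end{proof}

Together with Lemmas~\ref{lem:matrix} and~\ref{lem:normal}, this proves
Theorem~\ref{thm:main}.

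\subsection{Deformations}
Write $\lambda=\omega_{i_1}+\dots+\omega_{i_l}$, and let $z_1,\dots,z_l$ be
the corresponding equivariant parameters of the maximal torus
$T(W)\subset\prod\GL(W_i)$. The Beilinson--Drinfeld slice
$\oW^{\underline\lambda^*}_{\mu^*}\to\BA^l$ is defined like $\cW_\alpha$,
using the reduced Beilinson--Drinfeld Schubert variety with poles of type
$\omega_{i_s}^*$ at the points $z_s$. We need one more known fact: such a
Schubert variety is flat over $\BA^l$, and its fibers are products of reduced
Schubert varieties (see \cite[\S1.2]{Zhu} and \cite{DFF}). In particular it is
normal.

\begin{Theorem}[{\cite[Theorem 3.20]{BFN}}]\label{thm:defo}
The map $\Xi^\circ$, extended by the identity on the $z_s$, restricts to an
isomorphism
$\CC[\oW^{\underline\lambda^*}_{\mu^*}]\iso H_*^{(\GL(V)\times T(W))_\cO}(\cR)$.
\end{Theorem}

\begin{proof}
We run the same proof over $\CC[z_1,\dots,z_l]$. In \S\ref{sec:slices} make
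the replacements
\[
 z^\nu\rightsquigarrow\prod_s(z-z_s)^{(-\omega_{i_s},\,\omega_{i_s})},\qquad
 z^{l_i}\rightsquigarrow\prod_{s:\,i_s=i}(z-z_s),\qquad
 R[z^{\pm1}]\rightsquigarrow R\Big[z,\prod_s(z-z_s)^{-1}\Big].
\]
Then $\cW_0$ becomes $\BA^l$, and the charts are copies of $Y\times\BA^l$.
Lemma~\ref{lem:normal} follows from the fact just recalled, with
$\cW_\alpha^\circ$ defined by the open orbits in the fibers. In the proof of
Proposition~\ref{prop:codim} the $z_s$ are held at their values at $[g]$. In
Lemma~\ref{lem:translates} the finitely many points $x=z_s$ are treated as
$x=0$ was.

In \S\ref{sec:quiver} the weights $w_{i,r}$ of $\Hom(W_i,V_i)$ become
$w_{i,r}-z_s$ with $i_s=i$, and $\cA(0)$ becomes $\CC[Y\times\BA^l]$. It
remains true that no weight is a negative multiple of a weight. Formulas
\eqref{eq:chart} and \eqref{eq:eps} therefore match as before.
\end{proof}

\end{document}
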